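# Dimension-Free Robust Estimation of Unnormalised Models by Stein's Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein discrepancies allow a model to be fitted without its normalising constant, and they can be tuned to have a bounded influence function. The bias that this bound permits grows with the dimension. We construct polynomial-time Stein estimators for exponential families whose error is independent of the dimension when an adversary replaces a fraction $\varepsilon$ of the data. If diffusion score matching is well conditioned on clean data, a trimmed version of it has error $O(\sqrt\varepsilon)$. Our main theorem improves this to $O(\varepsilon\sqrt{\log(1/\varepsilon)})$ or $O(\varepsilon\log(1/\varepsilon))$ for semi-log-concave models identified by bounded test fields of first or second order. These are the rates known for the mean and covariance of a Gaussian, and they are optimal among efficient statistical query algorithms. The estimators never sample from the model and need no mixing assumption. They rest on a Stein operator that turns each observation into an exactly Gaussian residual. We also prove that efficient statistical query algorithms cannot dispense with our second-moment condition, and we apply the theory to rough, heavy-tailed and light-tailed models.

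## 1 Introduction

Many statistical models are specified by a density known only up to a constant, which puts the likelihood out of reach. Score matching [13] avoids the constant by working with $\nabla_x\log p_\theta$. Barp, Briol, Duncan, Girolami and Mackey [4] placed it within the class of minimum Stein discrepancy estimators, and used the freedom in this class to treat rough, heavy-tailed and light-tailed densities. Their diffusion score matching (DSM) and kernel estimators can be given bounded influence functions, a property later carried over to generalised Bayesian inference [20]. The high-dimensional behaviour of score matching on clean data is studied in [16, 22, 26].

On corrupted data, the available guarantees deteriorate with the dimension. In the model $\mathcal N(\theta,I_d)$, every regular Fisher-consistent estimating equation has an influence function with $\mathbb E[\mathrm{IF}(X)\cdot(X-\theta)]=d$, so $\sup|\mathrm{IF}|\ge\sqrt d$. To first order, a fraction $\varepsilon$ of outliers can thus cause a bias of $\varepsilon\sqrt d$, whichever kernel or diffusion matrix is fixed in advance. The median-of-means score matching estimator of [25] tolerates finite contamination, but its error bound grows with the trace of a covariance matrix.

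For Gaussians, algorithmic robust statistics has removed this dependence [8, 17]. Its sharp rates rely on knowing the covariance of the statistic being averaged. The closest work to ours, by Diakonikolas, Kane, Stewart and Sun [11], reaches $O(\varepsilon\log(1/\varepsilon))$ for exponential families by simulating that covariance. It assumes dimension-free subexponential tails and a polynomial-time sampler for every member of the family. A sampler is usually unavailable in the problems for which Stein discrepancies were designed. Robust gradient and moment methods [9, 23, 24] need no sampler, but their guarantees under a covariance bound stop at $O(\sqrt\varepsilon)$.

This paper shows that the Gaussian rates can be attained with neither a normalising constant nor a sampler for the model. Section 2 defines two estimators. The first trims the DSM estimating equation. The second adds noise to each observation, removes it using the fitted model, and examines the residual. At the true parameter this residual is exactly Gaussian, however multimodal the model is. Section 3 gives the error bounds, of which Theorem 2 is the main one, and a computational lower bound. Section 4 treats high-dimensional models of the three types considered in [4]. Proofs are given in the supplementary material.

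## 2 Trimmed Stein Discrepancy Estimators

Consider the exponential family
$$p_\theta(x)\propto\exp\big(\theta\cdot T(x)+b(x)\big),\qquad x\in\mathbb R^d,\quad\theta\in\mathbb R^m,$$
with $T\in C^2$ and $b$ locally Lipschitz. The true distribution $\mathbb Q=\mathbb P_{\theta^*}$ has density $q$ and score $s=\nabla\log q$, and $X$ denotes a draw from it. We write
$$f_u=u\cdot T,\qquad \mathcal S_\theta g=g\cdot\nabla\log p_\theta+\nabla\cdot g,\qquad\mathcal S=\mathcal S_{\theta^*}.$$
The Euclidean and Frobenius norms are $|\cdot|$, the operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm. Our assumptions involve one known number $K\ge1$. The positive constants $c,C,\varepsilon_0$ depend only on $K$, and $c,C$ may change between occurrences.

An *$\varepsilon$-corrupted sample* $Z_1,\dots,Z_n$ arises from independent $X_1,\dots,X_n\sim\mathbb Q$ when an adversary inspects them and replaces at most $\varepsilon n$ by arbitrary points. The estimator knows $\varepsilon$ and a bound $r_0\ge|\theta^*|$.

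We replace the empirical measure in a Stein discrepancy by a reweighted one, following the spectral principle of [8]. For matrices $N_1,\dots,N_n$, with vectors treated as rows, define
$$\operatorname{Trim}_\eta(N_k)=\sum_kw_kN_k,\qquad w\in\arg\min\Big\{\Big\|\sum_kw_kN_k^\top N_k\Big\|:\ 0\le w_k\le\tfrac1n,\ \sum_kw_k\ge1-\eta\Big\}.\tag{1}$$
This is a semidefinite program, and it suffices to solve it to additive accuracy $\varepsilon$.

### 2.1 Example 1: Trimmed Diffusion Score Matching

Let $D(x)$ be a $C^1$ diffusion matrix. Half the gradient in $\theta$ of the DSM loss of [4] is the vector $G_\theta(x)$ defined by
$$u\cdot G_\theta=\mathcal S_\theta[DD^\top\nabla f_u].$$
The norm of its mean is a Stein discrepancy over the class $\{DD^\top\nabla f_u:|u|\le1\}$. For a small constant $\gamma$ and $\eta=\varepsilon/\gamma^2$, the *trimmed DSM estimator* starts at $0$ and takes $C\varepsilon^{-1}\log(2+r_0/\varepsilon)$ steps of
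$$\theta\leftarrow\theta-\gamma\eta\operatorname{Trim}_\eta\big(G_\theta(Z_k)\big).\tag{2}$$

### 2.2 Example 2: Denoising Stein Discrepancies

To improve on (2), we need a Stein statistic whose covariance is known. Fix $\tau>0$ and let $\pi_y^\theta(x)\propto p_\theta(x)e^{-|y-x|^2/2\tau^2}$. From an observation $x$ and an independent $V\sim\mathcal N(0,I_d)$, form
$$Y=x+\tau V,\qquad X'\sim\pi_Y^\theta,\qquad V'=(Y-X')/\tau.\tag{3}$$
This is one step of the proximal sampler [18], and $\pi^\theta_y$ is the conditional law used in recovery likelihood [12]. We take a single step, so the chain need not mix. We use only that the residual $V'$ is pivotal, an idea familiar from Bayesian model checking [14].

The Stein class is built from known *test fields*. These are vector fields $\phi_a(x)$ and symmetric matrix fields $B_a(x)$, indexed by $a=(a_1,a_2)\in\mathbb R^{M_1}\times\mathbb R^{M_2}=\mathbb R^M$. They are linear in $a_1$ and $a_2$ respectively, and satisfy
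$$|\phi_a(x)|\le|a_1|,\qquad|B_a(x)|\le|a_2|\qquad\text{for all }x.$$
Their *order* is $\kappa=1$ if $M_2=0$, and $\kappa=2$ otherwise. Define $\Sigma(x)\preceq I$ by $a^\top\Sigma(x)a=|\phi_a(x)|^2+|B_a(x)|^2$, and define $H(x,v,z)\in\mathbb R^M$ by
$$a\cdot H(x,v,z)=\phi_a(x)\cdot v+\tfrac1{\sqrt2}\langle B_a(x),vv^\top-I\rangle+a\cdot(I-\Sigma(x))^{1/2}z.$$
The last term raises the conditional covariance to the identity. Finally, let
$$W=H(X',V',U),\qquad U\sim\mathcal N(0,I_M)\text{ independent}.\tag{4}$$

**Proposition 1 (Gaussian Residuals).** *If $x\sim\mathbb P_\theta$ in (3), then $V'\sim\mathcal N(0,I_d)$ independently of $X'$. Consequently $W$ has mean zero and identity covariance, and $\|a\cdot W\|_p\le p^{\kappa/2}|a|$ for $p\ge2$.*

Thus $H\mapsto\mathbb E[W\mid x]$ is a Stein operator, and the norm of the mean of $W$ is the associated discrepancy. Its sensitivity to $\theta$ is described by $R=\mathbb E R(X)$, where
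$$a\cdot R(x)u=\phi_a(x)\cdot\nabla f_u(x)+\langle B_a(x),\nabla^2f_u(x)\rangle.$$

### 2.3 Implementing the Denoising Estimator

Let $\Lambda(w_1,w_2)=-(w_1/\tau,\sqrt2\,w_2/\tau^2)$. The constants $\tau,\delta_0,C_1$ below depend only on $K$. The *denoising Stein estimator* is computed as follows.

1. Run (2) with $D=I$, and round the result to the grid $(\varepsilon/\sqrt m)\mathbb Z^m$.
2. Compute $\hat R=\operatorname{Trim}_{2\varepsilon}(R(Z_k))$ and its pseudoinverse $\hat R^\dagger$.
3. For $\delta=\delta_0,\delta_0/2,\dots$, as long as $\delta\ge C_1\varepsilon\log^{\kappa/2}(1/\varepsilon)$, draw a fresh $W_k$ from each $Z_k$ by (3)–(4) at the current $\theta$. Then update
$$\theta\leftarrow\theta-\hat R^\dagger\Lambda\operatorname{Trim}_{K\delta^2+4\varepsilon}(W_k)\tag{5}$$
and round to the grid.

We count real arithmetic operations and evaluations of $T$, $b$, their derivatives and the test fields. The algorithm solves $O(\varepsilon^{-1}\log(2+r_0/\varepsilon))$ semidefinite programs and makes $O(n\log(1/\varepsilon))$ draws from densities $\pi_y^\theta$, each to total variation accuracy $\varepsilon$. Under our assumptions these densities are strongly log-concave, so the polynomial-time samplers of [19] apply. When $\nabla^2\log q$ is bounded, the Langevin algorithm suffices [7].

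## 3 Theoretical Properties of Trimmed Stein Discrepancy Estimators

We begin with trimmed DSM. The first two conditions below bound the two matrices in the sandwich covariance of [4]. The third asks that the information about $\theta$ is not carried only by rare events, which the adversary could delete.

**Theorem 1 (Robustness of Trimmed DSM).** *Suppose that for all $u\in\mathbb R^m$,*

1. *$\mathbb EG_{\theta^*}=0$ and $\mathbb E(u\cdot G_{\theta^*})^2\le K|u|^2$,*
2. *$\mathbb E|D^\top\nabla f_u|^2\le K|u|^2$,*
3. *$\mathbb E|D^\top\nabla f_u|\ge|u|/K$.*

*If $\varepsilon\le\varepsilon_0$ and $n\ge Cm\log(2m)/\varepsilon$, then with probability at least $0.98$ the trimmed DSM estimator satisfies $|\hat\theta-\theta^*|\le C\sqrt\varepsilon$.*

The proof combines robust gradient descent [9, 23] with the small-ball method [21], and uses no fourth moments.

For the main theorem we assume the following, for all $u$, $a$ and $x$.

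- **(A1)** The function $\log q-K|x|^2/2$ is concave, and $\|\nabla^2f_u(x)\|\le K|u|$.
- **(A2)** $\mathbb E\big[|\nabla f_u|^2+|\nabla^2f_u|^2+(\mathcal S\nabla f_u)^2\big]\le K|u|^2$.
- **(A3)** There are functions $\zeta_1,\zeta_2$ with $\mathbb E\zeta_j^2\le K|a|^2$ such that $\mathbb E[\phi_a\cdot\nabla h]=\mathbb E[\zeta_1h]$ and $\mathbb E\langle B_a,\nabla^2h\rangle=\mathbb E[\zeta_2h]$ for all $h\in C_c^\infty$.
- **(A4)** $|Ru|\ge|u|/K$.

For smooth fields, $\zeta_1=-\nabla\cdot(q\phi_a)/q$ and $\zeta_2=\nabla\cdot\nabla\cdot(qB_a)/q$. So (A3) and (A4) say that the Stein identities of the test fields have bounded variance and identify $\theta$. Assumption (A1) allows kinks, heavy or light tails, and arbitrarily many well-separated modes.

**Theorem 2 (Gaussian Rates for Unnormalised Models).** *Assume (A1)–(A4). If $\varepsilon\le\varepsilon_0$ and $n\ge CM\varepsilon^{-2}\log^3(2M/\varepsilon)$, then with probability at least $0.95$ the denoising Stein estimator satisfies*
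$$|\hat\theta-\theta^*|\le C\varepsilon\log^{\kappa/2}(1/\varepsilon).$$

By (A2), the same bound holds for the square root of the Fisher divergence. For smooth models the test fields can be chosen automatically.

**Corollary 1 (Smooth Models).** *Let $\log q\in C^2$ and $T\in C^4$. Suppose that $\|\nabla^2\log q\|\le K$, that $|\nabla^jf_u|\le K|u|$ for $j=2,3,4$, and that*
$$|u|^2/K\le\mathbb E|\nabla f_u|^2\le K|u|^2.$$
*Then Theorem 2 applies in each of the following cases.*

*(i) If $|\nabla f_u|\le K|u|$ everywhere, it applies with $\kappa=1$ and $M=m$. Only the bound for $j=2$ is then needed.*

*(ii) If $\mathbb Q$ has Poincaré constant at most $K$, it applies with $\kappa=2$ and $M=m+d$.*

*(iii) If $T$ has degree at most two and $\operatorname{Cov}(X)\preceq KI$, it applies with $\kappa=2$ and $M=m+d$.*

Case (i) contains the Gaussian location model, and case (iii) contains well-conditioned Gaussians with unknown covariance. For these models, errors $o(\varepsilon\sqrt{\log(1/\varepsilon)})$ and $o(\varepsilon\log(1/\varepsilon))$ respectively require superpolynomial statistical query complexity [10]. For the same models, the sample size in Theorem 2 is necessary up to logarithmic factors even without corruption.

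Under an isoperimetric inequality, imposed only at the true parameter, the fitted distribution is also close in total variation.

**Corollary 2 (Total Variation).** *In Theorem 2, suppose that $\mathbb Q$ has log-Sobolev constant at most $K$, or that it has Poincaré constant at most $K$ and $|\nabla f_u|\le K|u|$. Then, on the same event, $p_{\hat\theta}$ is normalisable and $\mathrm{TV}(\mathbb P_{\hat\theta},\mathbb Q)\le C\varepsilon\log^{\kappa/2}(1/\varepsilon)$.*

One might expect the upper bound (A2) to be an artefact, since larger gradients carry more information. Our last result shows that it is a computational requirement. A statistical query of tolerance $\alpha$ returns the mean of a chosen $[-1,1]$-valued function up to an error $\alpha$ [15].

**Theorem 3 (Necessity of the Second-Moment Bound).** *For every $\varepsilon\in(0,1)$ and $r\in\mathbb N$, there are a number $K'$ and a sequence of families, with $d\to\infty$ and $T$ quadratic, each having a finite set of candidate parameters of norm $2$ such that:*

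1. *Every candidate satisfies (A1), (A3) and (A4) with an absolute constant, and (A2) with constant $K'$.*
2. *Any distribution within total variation $\varepsilon$ of a candidate determines that candidate up to error $O(\varepsilon)$, with an absolute constant.*
3. *Every algorithm making at most $d^r$ queries of tolerance $d^{-r}$ to such a distribution has, in the worst case, error at least $1$ with probability $1-o(1)$.*

## 4 Applications

In this section, "Theorem 2 applies" means that (A1)–(A4) hold with a constant depending only on $K$.

### 4.1 Rough densities: interacting Laplace variables

**Proposition 2.** *Let $\log q=b_0-\sum_i|x_i|$, where $b_0\in C^2$, $\|\nabla^2b_0\|\le K$ and $|\partial_ib_0|\le K$ for all $i$. Suppose that $|\nabla f_u|+|\nabla^2f_u|\le K|u|$ and $\mathbb E|\nabla f_u|^2\ge|u|^2/K$. Then Theorem 2 applies with $\kappa=1$ and $M=m$.*

The conditions on $T$ hold, for example, when $T(x)=x$. The interactions in $b_0$ need not be weak.

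### 4.2 Heavy-tailed distributions: products of Student-t experts

This model [30] is singled out in the conclusion of [4]. We take the filters as known and estimate the exponents:
$$p_\theta(x)\propto\prod_{j=1}^m\big(1+(w_j\cdot x)^2\big)^{-\theta_j}.$$

**Proposition 3.** *Let the $w_j$ be unit vectors spanning $\mathbb R^d$, with $\sum_jw_jw_j^\top\preceq KI$ and $\big((w_i\cdot w_j)^2\big)_{ij}\succeq I/K$. If $1\le\theta_j^*\le K$ for all $j$, then Theorem 2 applies with $\kappa=1$ and $M=m$.*

The model may be overcomplete, and $X$ need not have a mean.

### 4.3 Light-tailed distributions: dense quartic models

Let $\theta=(h,A)$ with $A$ symmetric, and
$$p_\theta(x)\propto\exp\Big(h\cdot x+\tfrac12x^\top Ax-\sum_ix_i^4\Big).$$

**Proposition 4.** *If $\|A^*\|\le K$ and $\mathbb E(e\cdot X)^4\le K$ for all unit vectors $e$, then Theorem 2 applies with $\kappa=2$ and $M=m$.*

The whole interaction matrix is therefore recovered to Frobenius error $O(\varepsilon\log(1/\varepsilon))$ from $\tilde O(d^2/\varepsilon^2)$ observations, without sparsity or log-concavity.

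## 5 Conclusion

For a broad class of exponential families, an intractable normalising constant does not change the rate at which corrupted data can be tolerated in polynomial time. One step of noising and denoising replaces the unknown covariance of a Stein statistic by the identity.

The results have limits. They concern exponential families in a well-conditioned parametrisation, and we have not optimised the constants or the running time. They do not cover discrete models, which [11] handles when a sampler exists. We also do not know whether the rate $\sqrt\varepsilon$ can be improved efficiently under the assumptions of Theorem 1 alone. A natural next problem is to estimate the filters of a product of experts together with the exponents.

---

# Supplementary Material

Appendix A collects background results, and Appendix B analyses the trimmed mean. Appendix C derives the local behaviour of the denoising discrepancy. Appendix D proves Theorems 1 and 2, Appendix E verifies their assumptions in the examples, and Appendix F proves Theorem 3.

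## A Background Material

### A.1 Functional Inequalities

Write $\pi h=\int h\,d\pi$. A probability measure $\pi$ has log-Sobolev constant at most $\lambda$ if $\operatorname{Ent}_\pi(h^2)\le2\lambda\,\pi|\nabla h|^2$ for all smooth $h$. This implies the Poincaré inequality $\operatorname{Var}_\pi h\le\lambda\,\pi|\nabla h|^2$. A $\lambda^{-1}$-strongly log-concave measure satisfies both, and also $\pi|h-\pi h|\le C\sqrt\lambda\,\pi|\nabla h|$ [3].

The log-Sobolev inequality gives $\pi e^{F-\pi F}\le\pi e^{\lambda|\nabla F|^2}$ [5]. For $L$-Lipschitz $h$ and $0\le t<1/(2\lambda L^2)$, it also gives $\log\pi e^{th^2}\le t\,\pi h^2/(1-2\lambda L^2t)$ [1]. Taking $h=|\nabla F|$ and $t=\lambda$, we obtain
$$\log\pi e^{F-\pi F}\le2\lambda\,\pi|\nabla F|^2\qquad\text{if }\ \sup\|\nabla^2F\|\le1/(2\lambda).\tag{6}$$

### A.2 Concentration

We use the following consequence of the bounded differences inequality [6]. If a sample of $n\ge2/\varepsilon^2$ independent points lies in a set with probability at least $1/2$, then with probability at least $1-e^{-\varepsilon^2n/2}$ it can be moved into that set by changing at most $\varepsilon n$ points. We call this the *blowing-up lemma*.

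For independent copies $W_1,\dots,W_n$ of a random vector in $\mathbb R^M$ with second moment matrix $\Gamma$, Theorem 5.48 of [28] gives
$$\mathbb E\Big\|\frac1n\sum_kW_kW_k^\top-\Gamma\Big\|\le C\big(\sqrt{\rho\|\Gamma\|}+\rho\big),\qquad\rho=\frac{\log(2M)}n\,\mathbb E\max_k|W_k|^2.\tag{7}$$

### A.3 The Variance of a Stein Statistic

The next lemma is a form of the integrated Bochner identity [3].

**Lemma 1.** *Let $\log q\in C^2$, and let $\Omega(x)\succeq0$ be continuous with $\Omega\succeq-\nabla^2\log q$. Every $C^1$ vector field $g\in L^2(\mathbb Q)$ satisfies $\mathbb E(\mathcal Sg)^2\le\mathbb E[g^\top\Omega g+|\nabla g|^2]$.*

**Proof.** For smooth $g$ we have
$$\partial_l\mathcal Sg=\mathcal S(\partial_lg)+(\partial_ls)\cdot g.\tag{8}$$
If $g\in C_c^\infty$, two integrations by parts give
$$\mathbb E(\mathcal Sg)^2=-\mathbb E[g\cdot\nabla\mathcal Sg]=\mathbb E\big[\operatorname{Tr}(\nabla g\,\nabla g)-g^\top(\nabla^2\log q)\,g\big].$$
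The inequality extends to $C_c^1$ by mollification. For general $g$, apply it to $\vartheta(x/L)g(x)$ with a smooth cutoff $\vartheta$, let $L\to\infty$, and use Fatou's lemma. ∎

## B Properties of the Trimmed Mean

The two lemmas below are versions of the stability arguments of [8, 11]. We prove them in the form needed here.

**Lemma 2.** *Let $N(x)$ be a matrix with $m$ columns and $\mathbb E|N(X)u|^2\le K|u|^2$ for all $u$. Let $N_k=N(X_k)$ and $n\ge Cm\log(2m)/\varepsilon$. With probability at least $0.99$ there is a set $J$ of at least $(1-2\varepsilon)n$ uncorrupted indices such that:*

*(a) $\|n^{-1}\sum_{k\in J}N_k^\top N_k\|\le C$;*

*(b) $\|\sum_{k\in J}w_kN_k-\mathbb EN\|\le C\sqrt\eta$ for all $\eta\ge\varepsilon$ and all $w$ feasible in (1);*

*(c) $\|\operatorname{Trim}_{2\varepsilon}(N(Z_k))-\mathbb EN\|\le C\sqrt\varepsilon$.*

**Proof.** We have $\mathbb E|N|^2\le Km$. Let $J_0=\{k:|N_k|^2\le300Km/\varepsilon\}$. Each index lies outside $J_0$ with probability at most $\varepsilon/300$. Hence $|J_0|\ge(1-\varepsilon)n$ except with probability $1/300$. The matrix Chernoff inequality [27] gives (a) for $J_0$, except with probability $1/300$.

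By Cauchy–Schwarz, the truncation changes $\mathbb EN$ by at most $\sqrt{K\varepsilon}$ in operator norm. The truncated average has total variance at most $Km/n$. So $\|n^{-1}\sum_{J_0}N_k-\mathbb EN\|\le C\sqrt\varepsilon$, except with probability $1/300$.

Let $J$ be the set of uncorrupted indices in $J_0$. The weights $1/n-w_k1_{k\in J}$ on $J_0$ have total mass at most $\eta+2\varepsilon$, so Cauchy–Schwarz gives (b). For (c), the weights $1_J/n$ are feasible, so the value of (1) is at most $C$. The indices outside $J$ have weight at most $2\varepsilon$ and therefore contribute at most $C\sqrt\varepsilon$. ∎

**Lemma 3.** *Let $\nu_0$ be a law on $\mathbb R^M$ under which $\|a\cdot W\|_2=1$ and $\|a\cdot W\|_p\le p^{\kappa/2}$ for all unit $a$ and $p\ge2$. Let $\tilde\nu$ have mean $\mu$ and $\chi^2(\tilde\nu\|\nu_0)\le\chi^2\le1$. Suppose that $\mathrm{TV}(\nu,\tilde\nu)+3\varepsilon\le\eta\le1/4$, and let $n$ be as in Theorem 2. With probability at least $1-2e^{-\varepsilon^2n/2}$ over $n$ independent draws from $\nu$, every modification $(W'_k)$ of at most $\varepsilon n$ of them satisfies*
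$$|\operatorname{Trim}_\eta(W'_k)-\mu|\le C\big(\sqrt{\eta\chi}+\eta\log^{\kappa/2}(1/\eta)\big).$$

**Proof.** Put $L=C\log^{\kappa/2}(1/\eta)$ and $\beta=C(\chi+\eta L^2)$. Call a sample $(W_k)$ *regular* if for every unit $a$, with $g_k=a\cdot W_k$,
$$\Big|\frac1n\sum_kg_k-a\cdot\mu\Big|\le\varepsilon,\qquad\frac1n\sum_kg_k^2\le1+\beta,\qquad\frac1n\sum_k\min(g_k^2,L^2)\ge1-\beta.$$

We first show that a sample from $\tilde\nu$ is regular with probability at least $1/2$. Let $g=a\cdot W$. The moment bounds give $\nu_0\min(g^2,L^2)\ge1-\eta$. Passing from $\nu_0$ to $\tilde\nu$ changes the means of $g^2$ and $\min(g^2,L^2)$ by at most $\chi\|g\|_4^2\le16\chi$. The expected sampling errors, uniformly in $a$, are bounded as follows.

- In the first condition the error is at most $C\sqrt{M/n}$.
- In the second it is at most $C\varepsilon$ by (7). Indeed, the moment bounds and Cauchy–Schwarz give $\||W|^2\|_{L^p(\tilde\nu)}\le CMp^2$, so $\mathbb E\max_k|W_k|^2\le CM\log^2n$.
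- In the third it is at most $CL\sqrt{M/n}$ by symmetrisation and contraction [6], since $t\mapsto\min(t^2,L^2)$ is $2L$-Lipschitz.

Markov's inequality proves the claim.

Couple the samples from $\nu$ and $\tilde\nu$ optimally. By Hoeffding's inequality and the blowing-up lemma, with the stated probability every $(W_k')$ agrees with a regular sample $(W_k)$ on a set $J$ of at least $(1-\eta)n$ indices.

The weights $1_J/n$ are feasible, so the selected weights satisfy $\sum_kw_k(a\cdot W_k')^2\le1+\beta+\varepsilon$. The deficits $v_k=1/n-w_k1_{k\in J}$ sum to at most $2\eta$. The third condition therefore gives $\sum_Jw_kg_k^2\ge1-\beta-2\eta L^2$. Subtracting this from the two upper bounds,
$$\sum_{k\notin J}w_k(a\cdot W_k')^2\le C\beta,\qquad\sum_kv_kg_k^2\le C\beta.$$
By Cauchy–Schwarz, $a\cdot\operatorname{Trim}_\eta(W_k')$ differs from $n^{-1}\sum_kg_k$ by at most $C\sqrt{\eta\beta}$. ∎

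## C Derivation of the Denoising Stein Discrepancy

### C.1 Proof of Proposition 1

If $x\sim\mathbb P_\theta$, then $\pi_Y^\theta$ is the conditional law of $x$ given $Y$. So $(X',Y)$ has the law of $(x,Y)$, and $(X',V')$ has the law of $(x,V)$. Given $X'$, the variable $a\cdot W$ is a polynomial of degree at most $\kappa$ in $(V',U)$, with mean zero and variance $|a|^2$. Gaussian hypercontractivity gives the moment bound. ∎

### C.2 Linear Response

Assume (A1)–(A3) and $\tau^2\le1/(4K)$. Constants in the rest of Appendix C do not depend on $\tau$. For $|\theta-\theta^*|\le1$, the measure $\pi_y^\theta$ is $(2\tau^2)^{-1}$-strongly log-concave.

Write $\pi_y=\pi_y^{\theta^*}$, $Y=X+\tau V$ and $H=H(X,V,U)$. For a function $h$, let $\bar h=h(X)-\pi_Yh$. Appendix A.1 gives
$$\|\bar h\|_2\le\sqrt2\,\tau\|\nabla h\|_2,\qquad\|\bar h\|_1\le C\tau\|\nabla h\|_1.\tag{9}$$

**Lemma 4.** *For every $u$, $\ |\Lambda\,\mathbb E[H\bar f_u]-Ru|\le C\tau|u|$.*

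**Proof.** Fix a unit vector $a$. Put $g_1=\phi_a(X)\cdot V$ and $g_2=\langle B_a(X),VV^\top-I\rangle$. For $k\in C_c^\infty$, integrate by parts in $V$, and then apply (A3) to $k(\cdot+\tau V)$ with $V$ fixed. This gives
$$\mathbb E[g_1k(Y)]=\tau\,\mathbb E[\phi_a(X)\cdot\nabla k(Y)]=\tau\,\mathbb E[\zeta_1(X)k(Y)],$$
$$\mathbb E[g_2k(Y)]=\tau^2\,\mathbb E\langle B_a(X),\nabla^2k(Y)\rangle=\tau^2\,\mathbb E[\zeta_2(X)k(Y)].$$
Hence $\mathbb E[g_j\mid Y]=\tau^j\,\mathbb E[\zeta_j\mid Y]$. Also $\mathbb E[g_j\mid X]=0$. For $h\in C_c^\infty$ it follows that
$$-\tau^{-j}\,\mathbb E[g_j\bar h]=\mathbb E[\zeta_j\,\pi_Yh]=\mathbb E[\zeta_jh(X)]-\mathbb E[\zeta_j\bar h].$$
The term of $H$ involving $U$ contributes nothing. Summing over $j$ and using (A3) and (9),
$$\Big|a\cdot\Lambda\,\mathbb E[H\bar h]-\mathbb E\big[\phi_a\cdot\nabla h+\langle B_a,\nabla^2h\rangle\big]\Big|\le C\tau\|\nabla h\|_2.$$

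By (9), this inequality passes to limits when $\nabla h$ converges in $L^2(\mathbb Q)$ and $\nabla^2h$ converges in $L^1(\mathbb Q)$. By (A2), $f_u$ is such a limit of functions in $C_c^\infty$. To see this, first replace $f_u$ by $L\psi(f_u/L)$, where $\psi\in C_c^\infty(\mathbb R)$ is the identity near $0$ and $L\to\infty$. Then multiply this bounded function by a spatial cutoff, and mollify. ∎

### C.3 The Residual at a Nearby Parameter

**Lemma 5.** *Let $|\theta-\theta^*|\le\delta\le1/(4K)$. Let $\nu$ and $\nu_0$ be the laws of $W$ computed from $X\sim\mathbb Q$ at $\theta$ and at $\theta^*$. There is a law $\tilde\nu$, with mean $\mu$, such that*
$$\mathrm{TV}(\nu,\tilde\nu)\le K\delta^2,\qquad\chi^2(\tilde\nu\|\nu_0)\le C\delta^2,\qquad|\mu-\mathbb E[H\bar f_{\theta-\theta^*}]|\le C\delta^{3/2}.$$

**Proof.** Let $f=f_{\theta-\theta^*}$ and $\sigma^2=\pi_Y|\nabla f|^2$, so that $\mathbb E\sigma^2\le K\delta^2$. The law of $(X',Y)$ has density
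$$\ell=e^{\bar f}/\mathbb E[e^{\bar f}\mid Y]$$
with respect to that of $(X,Y)$. By Jensen's inequality and (6) with $\lambda=1$,
$$1\le\mathbb E[e^{t\bar f}\mid Y]\le e^{2t^2\sigma^2}\qquad(|t|\le2).$$
On the event $\{\sigma\le1\}$ this gives $\mathbb E[(\ell-1)^2\mid Y]\le C\sigma^2$. Since $e^t\ge1+t$, on the same event
$$\mathbb E[|\ell-1-\bar f|\mid Y]\le2\big(\mathbb E[e^{\bar f}\mid Y]-1\big)\le C\sigma^2.$$

Put $\tilde\ell=\ell$ when $\sigma\le1$ and $\tilde\ell=1$ otherwise. This is a probability density, and we let $\tilde\nu$ be the law of $H$ under it. Then $\mathrm{TV}(\nu,\tilde\nu)\le\Pr(\sigma>1)\le K\delta^2$ and $\chi^2(\tilde\nu\|\nu_0)\le\mathbb E(\tilde\ell-1)^2\le C\delta^2$.

Let $\varrho=\tilde\ell-1-\bar f$. The Poincaré inequality gives $\mathbb E[\bar f^2\mid Y]\le\sigma^2$. On $\{\sigma>1\}$ we thus have $\mathbb E[|\varrho|\mid Y]\le\sigma\le\sigma^2$. Combining the two events,
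$$\mathbb E|\varrho|^{4/3}\le\mathbb E|\varrho|+\mathbb E\varrho^2\le C\delta^2.$$
Finally, $\mu=\mathbb E[H\bar f]+\mathbb E[H\varrho]$, and Hölder's inequality gives $|\mathbb E[H\varrho]|\le4\|\varrho\|_{4/3}\le C\delta^{3/2}$. ∎

## D Proofs of Robustness

### D.1 Proof of Theorem 1

Write $\xi=G_{\theta^*}$, $F_u=D^\top\nabla f_u$ and $\Delta=\theta-\theta^*$. Then
$$u\cdot G_\theta=u\cdot\xi+F_u\cdot F_\Delta.\tag{10}$$
Apply Lemma 2 to $N(x)u=(u\cdot\xi(x),F_u(x))$, and let $J$ be the resulting set.

Conditions 2 and 3 and Cauchy–Schwarz give $\Pr(|F_u|\ge|u|/2K)\ge1/(4K^3)$. For each $x$, membership in this event is a quadratic inequality in $u$. By Warren's bound on sign patterns [29], these events form a class of VC dimension $O(m)$. So with probability at least $0.99$, each of them contains a fraction $1/(8K^3)$ of the clean sample. If $\eta+2\varepsilon\le1/(16K^3)$, every feasible $w$ then satisfies
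$$\sum_{k\in J}w_k|F_u(X_k)|^2\ge c|u|^2\qquad\text{for all }u.\tag{11}$$

The rest of the proof is deterministic. Let $\gamma\le1/2$, fix any $\theta$, and put $r=\max(|\Delta|,\sqrt\varepsilon/\gamma^2)$. Note that $\sqrt\eta\le\gamma r$ and $\eta\ge4\varepsilon$.

By Lemma 2(a) and Markov's inequality, all but $\eta n/2$ indices of $J$ satisfy $|F_\Delta(X_k)|^2\le Cr^2/\eta$. Giving weight $1/n$ to these indices is feasible. By (10) and Lemma 2(a), the value of (1) is therefore at most $Cr^2/\eta$. In particular, $\hat G=\operatorname{Trim}_\eta(G_\theta(Z_k))$ satisfies $|\hat G|^2\le Cr^2/\eta$.

To bound $\Delta\cdot\hat G$, use (11) and Lemma 2(b) on $J$, and Cauchy–Schwarz outside $J$:
$$\Delta\cdot\hat G\ge c|\Delta|^2-C\sqrt\eta\,r-C\sqrt{\varepsilon/\eta}\;r^2\ge c|\Delta|^2-C\gamma r^2.$$
These constants do not depend on $\gamma$. With $\alpha=\gamma\eta$, one step of (2) gives
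$$|\Delta^+|^2\le(1-2c\alpha)|\Delta|^2+C\alpha\gamma r^2\le(1-c\alpha)r^2,$$
once $\gamma$ is a small enough constant and $\varepsilon_0$ is chosen after it. The error thus decreases geometrically until it is at most $\sqrt\varepsilon/\gamma^2$, and it stays below that level. ∎

### D.2 Proof of Theorem 2

*The initial estimate.* We check the conditions of Theorem 1 with $D=I$. The upper bounds are in (A2), and $\mathbb E\,\mathcal S\nabla f_u=0$ follows from (A2) by a cutoff. For condition 3, apply Lemma 4 with a small constant $\tau$. By (A4), Hölder's inequality and (9),
$$c|u|\le|\mathbb E[H\bar f_u]|\le4\|\bar f_u\|_1^{1/2}\|\bar f_u\|_2^{1/2}\le C\|\nabla f_u\|_1^{1/2}|u|^{1/2}.$$
So $\mathbb E|\nabla f_u|\ge c|u|$. Since $M\ge m$ by (A4), Step 1 has error at most $C\sqrt\varepsilon$ with probability $0.98$.

*The sensitivity matrix.* We have $|R(x)u|^2\le|\nabla f_u(x)|^2+|\nabla^2f_u(x)|^2$. By Lemma 2(c), $\|\hat R-R\|\le C\sqrt\varepsilon$ with probability $0.99$. For small $\varepsilon_0$ it follows that $\hat R^\dagger\hat R=I$ and $\|\hat R^\dagger\|\le2K$.

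*A uniform event.* Fix a round of Step 3, with its value $\delta$, and a grid point $\theta$ with $|\theta-\theta^*|\le\delta$. Attach independent random numbers to this pair, and use them to compute $W_k$ from each clean $X_k$. Allowing for the sampler's error, these are independent draws from a law within total variation $K\delta^2+\varepsilon$ of the law $\tilde\nu$ of Lemma 5. The vectors computed from the $Z_k$ differ from them in at most $\varepsilon n$ places.

Apply Lemma 3 with $\eta=K\delta^2+4\varepsilon$ and $\chi=C\delta$. Its hypothesis on $\nu_0$ is Proposition 1. Together with Lemma 5, it shows that the trimmed mean $\hat W$ in (5) satisfies
$$|\hat W-\mathbb E[H\bar f_\Delta]|\le Ce(\delta),\qquad e(\delta)=\delta^{3/2}+\sqrt{\varepsilon\delta}+\varepsilon\log^{\kappa/2}(1/\varepsilon),\tag{12}$$
except with probability $2e^{-\varepsilon^2n/2}$. There are $O(\log(1/\varepsilon))$ rounds and at most $(3\sqrt m/\varepsilon)^m$ relevant grid points. With probability at least $0.99$, (12) therefore holds for all pairs at once. In particular it holds along the iterates, although these depend on the data and the adversary.

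*Contraction.* Suppose that $|\Delta|\le\delta$ at the start of a round. Before rounding, the new error is
$$\hat R^\dagger\big[(\hat R-R)\Delta+R\Delta-\Lambda\hat W\big].$$
Rounding adds at most $\varepsilon$. By Lemma 4 and (12),
$$|\Delta^+|\le C_2(\tau+\sqrt\varepsilon)\,\delta+C_2\tau^{-2}e(\delta),$$
where $C_2$ does not depend on $\tau$.

Choose $\tau$ with $C_2\tau\le1/8$. Next choose $\delta_0$ small and $C_1$ large, so that $C_2\tau^{-2}e(\delta)\le\delta/4$ whenever $C_1\varepsilon\log^{\kappa/2}(1/\varepsilon)\le\delta\le\delta_0$. Finally choose $\varepsilon_0$ so that $C_2\sqrt{\varepsilon_0}\le1/8$ and the initial error is at most $\delta_0$. Then $|\Delta^+|\le\delta/2$ in every round, and the final error is less than $C_1\varepsilon\log^{\kappa/2}(1/\varepsilon)$. The three events hold together with probability at least $0.96$. ∎

### D.3 Proof of Corollary 2

Let $f=f_{\hat\theta-\theta^*}$ and $\delta=|\hat\theta-\theta^*|$. For small $\delta$ we have $\mathbb Ee^{2(f-\mathbb Ef)}\le1+C\delta^2$. In the first case this follows from (6), (A1) and (A2). In the second it follows from the exponential integrability of Lipschitz functions under a Poincaré inequality [3]. So $p_{\hat\theta}\propto e^fq$ is normalisable, and Jensen's inequality gives
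$$4\,\mathrm{TV}(\mathbb P_{\hat\theta},\mathbb Q)^2\le\frac{\mathbb Ee^{2f}}{(\mathbb Ee^f)^2}-1\le C\delta^2.\qquad∎$$

## E Verification of the Assumptions

### E.1 Proof of Corollary 1

Assumption (A1) is immediate, and (A2) follows from Lemma 1 with $\Omega=KI$.

In case (i), take $\phi_a=\nabla f_a/K$. Lemma 1 gives (A3) with $\zeta_1=-\mathcal S\phi_a$. Since $u\cdot Ru=\mathbb E|\nabla f_u|^2/K$, (A4) holds.

In cases (ii) and (iii), take $\phi_a=a_1\in\mathbb R^d$ and $B_a=\nabla^2f_{a_2}/K$. Again $\zeta_1=-\mathcal S\phi_a$. Let $g_i$ be $\mathcal S$ applied to the $i$th row of $B_a$. By Lemma 1 and (8),
$$\mathbb E\big[|g|^2+|\nabla g|^2\big]\le C\,\mathbb E\big[|B_a|^2+|\nabla B_a|^2+|\nabla^2B_a|^2\big]\le C|a|^2.\tag{13}$$
Two integrations by parts show that $\zeta_2=\mathcal Sg$ satisfies the identity in (A3), and Lemma 1 bounds its second moment.

For (A4), in both cases $\mathbb E|\nabla f_u-\mathbb E\nabla f_u|^2\le K\,\mathbb E|\nabla^2f_u|^2$. Hence
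$$|u|^2/K\le|\mathbb E\nabla f_u|^2+K\,\mathbb E|\nabla^2f_u|^2\le|Ru|^2+K^2|u||Ru|,$$
which gives $|Ru|\ge c|u|$. ∎

### E.2 Proof of Proposition 2

Assumption (A1) holds because $-\sum_i|x_i|$ is concave. Replace $|x_i|$ by $\psi(x_i)=(x_i^2+\iota^2)^{1/2}$. Under the resulting density $|s_i|\le K+1$, and for $g\in C_c^\infty$,
$$\mathbb E[\psi''(X_i)g_i^2]=-\mathbb E\big[\psi'(X_i)(2g_i\partial_ig_i+s_ig_i^2)\big]\le\mathbb E\big[(K+2)g_i^2+(\partial_ig_i)^2\big].$$
Lemma 1 with $\Omega=KI+\operatorname{diag}(\psi''(x_i))$ now gives $\mathbb E(\mathcal Sg)^2\le C\,\mathbb E[|g|^2+|\nabla g|^2]$, uniformly in $\iota$. Let $\iota\to0$ by dominated convergence, and extend to $C^1$ fields as in Lemma 1. With this inequality, the proof of Corollary 1(i) applies unchanged. ∎

### E.3 Proof of Proposition 3

Let $\psi(t)=\log(1+t^2)$, so that $f_u=-\sum_ju_j\psi(w_j\cdot x)$. Since $|\psi'|\le1$ and $|\psi''|\le2$, the upper bounds in Corollary 1(i) hold. It remains to bound $\mathbb E|\nabla f_u|^2$ from below.

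We claim that $\mathbb E\psi''(w_j\cdot X)\ge1/2$. For $\alpha\ge0$, the function $(1+t^2)^{-\alpha}$ is a mixture of functions $e^{-\lambda t^2}$. Integrating over $w_j^\perp$ shows that $w_j\cdot X$ has density $\rho(t)/(1+t^2)$, where $\rho$ is again such a mixture. So $\rho$ is even and nonincreasing in $|t|$, and is thus a mixture of indicators of symmetric intervals. For $0\le\alpha\le\pi/2$,
$$\int_0^{\tan\alpha}\frac{\psi''(t)}{1+t^2}\,dt=\frac\alpha2+\frac{\sin2\alpha}4(2+\cos2\alpha)\ge\frac12\int_0^{\tan\alpha}\frac{dt}{1+t^2}.$$
This proves the claim.

The assumption on $((w_i\cdot w_j)^2)_{ij}$ now gives $|\mathbb E\nabla^2f_u|^2\ge|u|^2/(4K)$. On the other hand, $\mathbb E\nabla^2f_u=-\mathbb E[s\nabla f_u^\top]$, and Lemma 1 for constant fields gives $\mathbb Ess^\top\preceq CI$. By Cauchy–Schwarz, $|\mathbb E\nabla^2f_u|^2\le C\,\mathbb E|\nabla f_u|^2$. ∎

### E.4 Proof of Proposition 4

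Here $\nabla^2\log q=A^*-12\operatorname{diag}(x_i^2)$, so (A1) holds. Lemma 1 with $\Omega=KI+12\operatorname{diag}(x_i^2)$, followed by Cauchy–Schwarz, gives
$$\mathbb E(\mathcal Sg)^2\le C\sum_i\|g_i\|_4^2+\mathbb E|\nabla g|^2.\tag{14}$$
For $u=(h,A)$ we have $\nabla f_u=h+Ax$, so (A2) follows from (14) and the fourth-moment bound.

Take all constant vectors $\phi$ and all constant symmetric matrices $B$ as test fields. Then $Ru=(h+A\,\mathbb EX,A)$ and $|\mathbb EX|\le C$, which gives (A4). Moreover $\zeta_1=-\mathcal S\phi$ and $\zeta_2=\mathcal S(Bs)$. For a unit vector $e$, integration by parts gives
$$\mathbb E(e\cdot s)^4=-3\,\mathbb E\big[(e\cdot s)^2\,e^\top(\nabla^2\log q)\,e\big]\le C\|e\cdot s\|_4^2.$$
So $\|e\cdot s\|_4\le C$, and $\sum_i\|(Bs)_i\|_4^2\le C|B|^2$. Also $\mathbb E|B\nabla^2\log q|^2\le C|B|^2$. Now (A3) follows from (14). ∎

## F Proof of Theorem 3

We hide parities, which are hard for statistical queries [15], in a linear regression. This is possible because a parity agrees on most inputs with a polynomial of much lower degree, an interpolation device also used in [2]. In this appendix $c$ and $C$ are absolute constants.

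*The polynomial.* Put $h=c\varepsilon$ and choose an integer $L$ with $2^L\ge C/\varepsilon^2$. Choose an odd $k$ so large that
$$t=\big\lceil\sqrt{2k\log(6L/\varepsilon)}\,\big\rceil\quad\text{satisfies}\quad k>3rt.$$
Interpolating in $\sum_i\sigma_i$ and taking the odd part gives a multilinear polynomial $P$ on $\{\pm1\}^k$, of degree at most $t$ and without constant term, that equals $\prod_i\sigma_i$ whenever $|\sum_i\sigma_i|\le t$. By Hoeffding's inequality, the two differ on a fraction at most $\varepsilon/(3L)$ of the cube.

*The family.* Let $N\to\infty$. The sample space has coordinates $(\omega,z,y)$, with $\omega\in\mathbb R^{L\times N}$ and $y\in\mathbb R$. The coordinates of $z$ are indexed by pairs $(j,I)$, where $j\le L$, $I\subset[N]$ and $1\le|I|\le t$. Thus $d=O(N^t)$.

Fix a smooth odd $\psi:\mathbb R\to[-1,1]$ that equals the sign function outside $[-1,1]$. For a scale $\lambda\ge1$, put $\varphi_{j,I}(\omega)=\prod_{i\in I}\psi(\omega_{ji}/\lambda)$. For each $S\subset[N]$ of size $k$, define a unit vector $\beta_S$ and a number $\mu>0$ by
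$$h\sum_{j=1}^L2^{j-1}P\big((\psi(\omega_{ji}/\lambda))_{i\in S}\big)=\mu\,\beta_S\cdot\varphi(\omega).$$
The number $\mu$ depends only on $\varepsilon$ and $r$. With $v=(z,y)$ and $\lambda'=3Lk\lambda/\varepsilon$, let
$$\log p_A=-\frac{|\omega|^2}{2\lambda'^2}-\sum_{j,I}\log\cosh\big(z_{j,I}-\mu\varphi_{j,I}(\omega)\big)+\tfrac12v^\top Av+\text{const}.$$
The candidates are $A_S=-(\beta_S,-1)(\beta_S,-1)^\top$, which have norm $2$. Under $\mathbb P_S=\mathbb P_{A_S}$,
$$z=\mu\varphi(\omega)+g,\qquad y=\beta_S\cdot z+\xi.$$
Here $\omega$, $g$ and $\xi$ are independent, $\omega$ is Gaussian, $g$ has independent coordinates with density proportional to $\operatorname{sech}$, and $\xi\sim\mathcal N(0,1)$.

*Claim 1.* The first two derivatives of $\log\cosh$ are bounded. Taking $\lambda$ to be a large enough polynomial in $d$ and $\mu$ therefore makes $\|\nabla^2\log q\|\le C$, which gives (A1). Use the constant symmetric matrices on the $v$ block as test fields. Then $R$ is the identity, and (A3) follows from (13) and Lemma 1.

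Since $\psi$ is odd, the $\varphi_{j,I}$ are orthogonal, so $\mathbb Evv^\top\preceq C(1+\mu^2)I$. By Lemma 1, (A2) holds with $K'=C(1+\mu^2)$.

*Claim 2.* All candidates give $(\omega,z)$ the same law. The Paley–Zygmund inequality, applied conditionally on $\omega$, gives
$$\mathrm{TV}(\mathbb P_S,\mathbb P_{S'})\ge c\,\mathbb E\min\big(1,|(\beta_S-\beta_{S'})\cdot z|\big)\ge c|\beta_S-\beta_{S'}|\ge c|A_S-A_{S'}|.$$
So two candidates within total variation $\varepsilon$ of the same distribution are at distance $O(\varepsilon)$.

*Claim 3.* We first construct the corrupted distributions. Let
$$U_S=h\sum_{j=1}^L2^{j-1}\prod_{i\in S}\operatorname{sign}\omega_{ji}.$$
This variable is uniform on an arithmetic progression with $2^L$ terms and spacing $2h$. For $S\ne S'$, the variables $U_S$ and $U_{S'}$ are independent.

By the choice of $\lambda'$ and $t$, we have $\mu\beta_S\cdot\varphi=U_S$ with probability at least $1-2\varepsilon/3$. So $\mathbb P_S$ is within total variation $2\varepsilon/3$ of the law $\mathbb P_S'$ under which $y=U_S+\beta_S\cdot g+\xi$.

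Let $\rho$ be the density of $U_S+\xi$, which does not depend on $S$. Splitting a shift $a$ into a multiple of $2h$ and a remainder gives
$$\mathrm{TV}\big(\rho,\rho(\cdot-a)\big)\le C\Big(h+\frac{|a|}{h2^L}\Big).$$
At $a=\beta_S\cdot g$, the right side has mean at most $\varepsilon/3$ by the choice of $h$ and $L$.

Let $\mathbb Q_0$ be the law under which $(\omega,g)$ is as before and $y\sim\rho$ is independent of it. With $\mathfrak n$ the standard normal density, define $\mathbb Q_S$ by
$$\ell_S=\frac{d\mathbb Q_S}{d\mathbb Q_0}=\frac{\mathfrak n(y-\beta_S\cdot g-U_S)}{\rho(y-\beta_S\cdot g)}.$$
Then $0\le\ell_S\le2^L$ and $\mathbb E_{\mathbb Q_0}[\ell_S\mid g,y]=1$. The laws $\mathbb Q_S$ and $\mathbb P'_S$ have the same conditional law of $\omega$ given $(g,y)$, and their $(g,y)$-marginals are within $\varepsilon/3$. Hence $\mathrm{TV}(\mathbb Q_S,\mathbb P_S)\le\varepsilon$.

By the pairwise independence of the $U_S$, the functions $\ell_S-1$ are orthogonal in $L^2(\mathbb Q_0)$, with squared norms at most $2^L$. For a query $F$, Bessel's inequality shows that $|\mathbb Q_SF-\mathbb Q_0F|>d^{-r}$ for at most $2^Ld^{2r}$ sets $S$.

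Fix the algorithm's random choices and answer each query $F$ with $\mathbb Q_0F$. These answers are valid for $\mathbb Q_S$ for all but
$$2^Ld^{3r}=O(N^{3rt})=o\Big(\binom Nk\Big)$$
sets $S$, and the output does not depend on $S$.

If $S$ and $S'$ are disjoint, then $\beta_S\perp\beta_{S'}$ and $|A_S-A_{S'}|=\sqrt6>2$. The sets $S$ for which the output has error less than $1$ therefore intersect pairwise, so they make up a fraction at most $k^2/N$ of all sets. The success probability averaged over $S$ is thus $o(1)$, and hence it is $o(1)$ for some $S$. ∎
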